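# Single-source oblivious routing in balanced digraphs from one shortest-path tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ene, Miller, Pachocki and Sidford proved that every α-balanced directed graph on n vertices has a single-source oblivious routing with competitive ratio O(α log³n / log log n). We give a short proof of the stronger bound O(α log²n). Give each vertex an independent random multiplier, scale the distances into that vertex by it, and take the shortest-path tree from the source. A one-variable integral bounds the stretch of this tree. There is no clustering, recursion or decomposition into scales. The only outside result used is the minimax theorem for finite games.

## 1. Introduction

Let $G=(V,E)$ be a strongly connected directed graph with $n\ge2$ vertices and arbitrary capacities $w_e>0$. For $S\subseteq V$, write $w^{\rm in}(S)$ and $w^{\rm out}(S)$ for the total capacity of the arcs entering and leaving $S$. The *imbalance* $\mathrm{bal}(G)\ge 1$ is the least $\alpha$ such that

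$$w^{\rm out}(S)\le\alpha\, w^{\rm in}(S)\qquad\text{for all }S\subseteq V.$$

Flows are nonnegative and follow the arc directions. The *congestion* of a flow $f$ is $\max_e f(e)/w_e$.

Fix a source $s$. A *demand* $b$ assigns a number $b_v\ge0$ to each $v\ne s$. Let $\mathrm{OPT}(b)$ be the least congestion of a flow that delivers $b_v$ units from $s$ to every $v$. An *oblivious routing from $s$* consists of one unit $s$–$v$ flow $f_v$ for each $v\neq s$. It has *competitive ratio* at most $K$ if, for every demand $b$, the flow $\sum_v b_vf_v$ has congestion at most $K\cdot\mathrm{OPT}(b)$.

Throughout, put

$$\alpha=\mathrm{bal}(G),\qquad k=\log_2(2n),\qquad K=8\alpha k(k+1).$$

**Theorem 1.** *For every source $s$, the graph $G$ has an oblivious routing from $s$ with competitive ratio at most $K=O(\mathrm{bal}(G)\log^2n)$.*

### Previous results

For undirected graphs, Räcke [12] obtained ratio $O(\log n)$, even with many sources, from the tree embeddings of Fakcharoenphol, Rao and Talwar [5]. Hajiaghayi [7] recently obtained the same ratio using spanning trees. There is an $\Omega(\log n)$ lower bound for undirected graphs even with one source [8]. For general directed graphs, the worst-case single-source ratio lies between $\Omega(\sqrt n)$ and $O(\sqrt n\log n)$ [2, 8].

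Ene, Miller, Pachocki and Sidford introduced balance and proved the ratio $O(\mathrm{bal}(G)\log^3n/\log\log n)$ [4, Theorem 2.4]. To my knowledge, this is the best previous bound in terms of balance, and theirs is the only previous proof. It has five parts:

1. Approximate a balanced graph by a sum of cycles.
2. Analyse the random clustering of Miller, Peng and Xu [10] on each cycle, by unrolling the cycle into a two-way infinite sequence.
3. Extend the clustering to rooted, unbalanced subgraphs through a second notion, additive imbalance.
4. Recurse over distance scales, tracking the growth of additive imbalance and contracting short cycles.
5. Apply Räcke's analysis to the resulting trees.

### What is new

We replace parts 1–4 by a single random shortest-path tree, one lemma about it (Lemma 3), and one direct use of the definition of balance. The tree and the lemma are the new ingredients. They also improve the ratio by a factor of $\log n/\log\log n$. Part 5 becomes a short minimax argument, which we give in full. No lemma of [4] and no embedding or routing theorem is used.

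Several ideas have precedents.

- The reduction in Section 2 is Räcke's [12], in the minimax form of Andersen and Feige [1]. Applying it to trees directed away from the source is due to [4].
- Friedrichs and Lenzen [6] rescale a complete distance graph according to random vertex levels, so that shortest paths have few hops. Our monotonicity property (A) is similar to a property of their paths.
- Dorkofikis et al. [3] obtain undirected spanning trees of stretch $O(\log^5 n)$ as shortest-path trees under random perturbations. Their perturbations come from a hierarchy of low-diameter decompositions.
- Fixing all random values but one and studying a threshold is familiar from the isolation lemma [11].

## 2. From trees to routings

A *routing tree* $T$ is a tree on $V$ rooted at $s$, together with, for each $c\ne s$, a simple directed path $Q_c$ in $G$ from the parent of $c$ to $c$. The edges of the tree need not be arcs of $G$. There are finitely many routing trees.

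Let $S_c$ consist of $c$ and its descendants. The *load* of $T$ on an arc $e$ is

$$L_T(e)=\sum_{c:\ e\in Q_c}w^{\rm in}(S_c).$$

**Proposition 2.** *For all arc lengths $\ell_e\ge0$, some routing tree $T$ satisfies*

$$\sum_e\ell_eL_T(e)\le K\sum_e\ell_ew_e .$$

**Proof of Theorem 1 from Proposition 2.** Consider the finite zero-sum game in which one player picks $T$, the other picks $e$, and the first pays $L_T(e)/w_e$. Against any distribution $p$ on arcs, Proposition 2 with $\ell_e=p_e/w_e$ gives a tree whose expected payment is at most $K$. By the minimax theorem, there is a distribution $\lambda$ on routing trees with

$$\sum_T\lambda_TL_T(e)\le Kw_e\qquad\text{for every arc }e.$$

In a tree $T$, route from $s$ to $v$ by concatenating the paths $Q_c$ along the tree path to $v$. This is a directed walk in $G$, so it defines a unit $s$–$v$ flow. Let $f_v$ be the $\lambda$-average of these flows.

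Now take any demand $b$. The tree $T$ sends $b(S_c)=\sum_{v\in S_c}b_v$ units along $Q_c$. Since $s\notin S_c$, every flow that meets the demand sends at least $b(S_c)$ units into $S_c$. Hence $b(S_c)\le\mathrm{OPT}(b)\,w^{\rm in}(S_c)$. So $T$ puts at most $\mathrm{OPT}(b)L_T(e)$ units on $e$. Averaging over $T$ gives $\sum_vb_vf_v(e)\le K\,\mathrm{OPT}(b)\,w_e$. ∎

It remains to prove Proposition 2. There are finitely many routing trees, so by continuity we may assume that every $\ell_e$ is positive.

## 3. The random tree

Let $d(x,y)$ be the directed distance from $x$ to $y$ in $G$ under $\ell$.

> **Construction.** For each vertex $c\ne s$, independently draw a *multiplier* $\theta_c\in[0,1]$ with density $kt^{k-1}$. Allow a *hop* from any other vertex $x$ to $c$, at cost $\theta_c\,d(x,c)$. For each $v$, let $P_v$ be a cheapest path of hops from $s$ to $v$, and let $D(v)$ be its cost.

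In this section, "path" means a simple path of hops. Almost surely the multipliers are positive and distinct. In particular all hops have positive cost, so a cheapest walk is a path. The following three properties hold almost surely.

**(A) Multipliers increase along every cheapest path from $s$.** Suppose that $x,y,z$ are consecutive and $\theta_y>\theta_z$. Then skipping $y$ is cheaper, because

$$\theta_zd(x,z)\le\theta_zd(x,y)+\theta_zd(y,z)<\theta_yd(x,y)+\theta_zd(y,z).$$

**(B) Each $P_v$ is unique.** By (A), a cheapest path from $s$ is determined by its vertex set. The costs of two paths from $s$ with different vertex sets are different linear forms in the multipliers, so they are almost surely unequal.

A prefix of a cheapest path is cheapest, so the paths $P_v$ form a tree rooted at $s$. For $c\ne s$, let

$$h_c=d(\mathrm{parent}(c),c).$$

**(C) For all $u,v$, the *slack* $\sigma_{uv}=d(u,v)+D(u)-D(v)$ is nonnegative.** This is clear if $v=s$ or $v=u$. Otherwise, appending a hop to $P_u$ gives $D(v)\le D(u)+\theta_vd(u,v)$, and $\theta_v\le1$.

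The next lemma says that the slack pays for the part of $P_v$ that is not shared with $P_u$. The reason is that if $c$ lies on $P_v$ but not on $P_u$, then lowering $\theta_c$ creates slack at rate $h_c$. We divide the slack among the vertices of $P_v$ according to the gaps between consecutive multipliers.

**Lemma 3.** *For all $u,v\in V$,*

$$\mathbb E\sum_{c\in P_v\setminus P_u}\theta_c^2\,h_c\ \le\ k(k+1)\,\mathbb E\,\sigma_{uv}.$$

**Proof.** If $v=s$, the sum is empty. Assume $v\ne s$ and write $\sigma=\sigma_{uv}$. For each $c\ne s$, define two random variables:

- $X_c=h_c$ if $c\in P_v\setminus P_u$, and $X_c=0$ otherwise.
- $g_c=\theta_c^+-\theta_c$ if $c\in P_v$, and $g_c=0$ otherwise. Here $\theta_c^+$ is the multiplier of the vertex after $c$ on $P_v$, and $\theta_v^+=1$.

The gaps $g_c$ telescope along $P_v$, so $\sum_cg_c\le1$. Since $\sigma\ge0$, it suffices to prove, for each $c\ne s$, that

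$$\mathbb E[\theta_c^2X_c]\le k(k+1)\,\mathbb E[g_c\,\sigma].\tag{1}$$

Condition on all multipliers except $\theta_c$, and regard every quantity as a function of $t=\theta_c$. By Fubini's theorem, we may assume that (A)–(C) hold for almost every $t$. We ignore the exceptional values of $t$.

*Step 1: a threshold.* Let $A$ be the least cost of a path from $s$ to $v$ that avoids $c$, with $A=\infty$ if $c=v$. Fix a cheapest path $R$ from $c$ to $v$, and let $B$ be its cost. Paths of these two kinds contain no hop into $c$, so $A$, $B$ and the choice of $R$ do not depend on $t$. We have

$$D(v)=\min\{A,\ D(c)+B\},$$

and $D(c)$ is strictly increasing in $t$. Hence there is a threshold $\tau\in[0,1]$ such that:

- for $t<\tau$, the path $P_v$ is $P_c$ followed by $R$;
- for $t>\tau$, the path $P_v$ avoids $c$, so $X_c=g_c=0$.

For $t<\tau$, the number $\theta_c^+$ is determined by $R$ and is therefore constant. It is at least $t$ for almost every $t<\tau$, by (A) or because $\theta_v^+=1$. So it is at least $\tau$, and

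$$g_c(t)\ge\tau-t\qquad(t<\tau).\tag{2}$$

*Step 2: the derivative of the slack.* Each $D(x)$ is a minimum of finitely many affine functions of $t$, one for each path. It is therefore continuous and piecewise linear. Its derivative is the coefficient of $t$ in the cost of $P_x$, which is $h_c$ if $c\in P_x$ and $0$ otherwise. For $t<\tau$ we have $c\in P_v$, and so $\sigma'(t)=-X_c(t)$. By (C) and continuity, $\sigma(\tau)\ge0$. Thus

$$\sigma(t)\ge\int_t^\tau X_c(r)\,dr\qquad(t<\tau).\tag{3}$$

*Step 3: integration.* Multiplying (2) and (3) gives

$$g_c(t)\,\sigma(t)\ \ge\ \int_t^\tau(r-t)\,X_c(r)\,dr\qquad(t<\tau).$$

Integrate against the density $kt^{k-1}$ and exchange the order of integration. With $\mathbb E_c$ denoting expectation over $\theta_c$ alone,

$$
\mathbb E_c[g_c\sigma]\ \ge\ \int_0^\tau X_c(r)\int_0^r(r-t)\,kt^{k-1}\,dt\,dr
\ =\ \int_0^\tau X_c(r)\,\frac{r^{k+1}}{k+1}\,dr
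\ =\ \frac{\mathbb E_c[\theta_c^2X_c]}{k(k+1)}.
$$

Averaging over the other multipliers proves (1). ∎

## 4. Proof of Proposition 2

Let $W=\sum_e\ell_ew_e$. Below, sums over $e=(u,v)$ range over the arcs of $G$, and $x_+=\max(x,0)$.

**Balance bounds the total slack.** Consider the level sets $U_z=\{x:D(x)>z\}$. The total rise and the total fall of $D$ along the arcs are

$$
\begin{aligned}
\mathrm{Rise}&=\sum_{e=(u,v)}w_e\,(D(v)-D(u))_+=\int_0^\infty w^{\rm in}(U_z)\,dz,\\
\mathrm{Fall}&=\sum_{e=(u,v)}w_e\,(D(u)-D(v))_+=\int_0^\infty w^{\rm out}(U_z)\,dz.
\end{aligned}
$$

Balance gives $\mathrm{Fall}\le\alpha\,\mathrm{Rise}$. Property (C) and $d(u,v)\le\ell_e$ give $\mathrm{Rise}\le W$. Therefore

$$\sum_{e=(u,v)}w_e\,\sigma_{uv}\ \le\ W+\mathrm{Fall}-\mathrm{Rise}\ \le\ W+(\alpha-1)\,\mathrm{Rise}\ \le\ \alpha W.\tag{4}$$

**The slack bounds the load.** Make the random tree into a routing tree $T$ by letting $Q_c$ be an $\ell$-shortest path in $G$ from the parent of $c$ to $c$. This path has length $h_c$. An arc $(u,v)$ enters $S_c$ exactly when $c\in P_v\setminus P_u$. Hence

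$$C(T):=\sum_e\ell_eL_T(e)=\sum_{c\ne s}h_c\,w^{\rm in}(S_c)=\sum_{e=(u,v)}w_e\sum_{c\in P_v\setminus P_u}h_c .$$

Let $\theta_{\min}$ be the smallest multiplier. Lemma 3 and (4) give

$$\mathbb E\big[\theta_{\min}^2\,C(T)\big]\le k(k+1)\,\alpha W.$$

By a union bound, $\Pr[\theta_{\min}<\tfrac12]\le n2^{-k}=\tfrac12$, so $\mathbb E[\theta_{\min}^2]\ge\tfrac18$. The least value of $C$ over all routing trees is therefore at most $8k(k+1)\alpha W=KW$. This proves Proposition 2 and completes the proof of Theorem 1. ∎

## 5. Remarks

None of these remarks is needed for Theorem 1.

**Computing the routing.** For rational capacities, a routing as in Theorem 1 can be found in polynomial time by the method of Azar et al. [2]. Minimize $\rho$ over unit flows $(f_v)$, subject to $\sum_vb_vf_v(e)\le\rho w_e$ for all arcs $e$ and all demands $b$ with $\mathrm{OPT}(b)\le1$. For each $e$, the most violated constraint is found by a linear program of polynomial size, so the ellipsoid method applies. Theorem 1 shows that the optimum is at most $K$.

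Sampling our tree directly takes an all-pairs distance computation and one run of Dijkstra's algorithm. We do not match the expected time $O(|E|\log n)$ of the tree subroutine in [4]. That running time is not part of their routing theorem.

**Low-stretch arborescences.** The stretch bound of [4, Theorem 3.3] also improves, as an existence statement. Let $d_T$ be the distance in the undirected tree in which the edge above $c$ has length $\ell(Q_c)$.

Hoffman's theorem [9] says that a circulation between given lower and upper arc bounds exists if, for every vertex set, the lower bounds leaving it total at most the upper bounds entering it. So there is a circulation $\tilde w$ with $w\le\tilde w\le\alpha w$. It has $\tilde w^{\rm in}(S)=\tilde w^{\rm out}(S)$ for every $S$, and hence imbalance 1. Proposition 2 applied to $\tilde w$ gives a routing tree with

$$\sum_{e=(u,v)}w_e\,d_T(u,v)\le2\sum_{c\ne s}\ell(Q_c)\,\tilde w^{\rm in}(S_c)\le16\,\alpha\,k(k+1)\sum_e\ell_ew_e .$$

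**The factor $\alpha$ is necessary.** We add reverse arcs to the example of [2]. For an integer $a\ge1$, take a source $s$, vertices $m_0,\dots,m_a$, and a vertex $t_{ij}$ for each unordered pair $\{i,j\}$ of distinct indices. Give capacity 1 to the arcs $s\to m_i$, $m_i\to t_{ij}$ and $m_j\to t_{ij}$, and capacity $1/a$ to their reverses. The imbalance is $a$.

Fix any oblivious routing. By averaging, there is an $i$ for which the unit flows to the $a$ vertices $t_{ij}$ send at least $a/2$ units in total through $m_i$. The capacity entering $m_i$ is 2, so this demand causes congestion at least $a/4$. The paths $s\to m_j\to t_{ij}$ meet the same demand with congestion 1. The competitive ratio is thus at least $a/4$.

Whether the ratio $O(\alpha\log n)$ is always attainable is left open.
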